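\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\Dcon}{\stackrel{D}{\rightarrow}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\bf Every Gaussian bridge is the limit of the empirical process
of a uniformly mixing time series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we determine which processes can occur as the limit of the
empirical process of a stationary mixing time series with uniform
marginals. We show that they are exactly the centred Gaussian processes on
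$[0,1]$ which have continuous paths and vanish at both end points. Each of
them is attained by a $\phi$-mixing time series, whose first mixing
coefficient can be made as small as we please. In particular, the limit can
be smooth, much rougher than the Brownian bridge, or identically zero. We
also characterise the long run covariance kernels of the indicator
variables, and show that $\phi$-mixing places no restriction on them. The
time series is constructed from a binary tree of sign sequences, whose
variances are steered by a weak feedback acting on every time scale. Some
consequences for the Kolmogorov-Smirnov test and for sample quantiles are
given.
\end{abstract}

\section{Introduction}

Many statistical procedures, such as the Kolmogorov-Smirnov test and
confidence intervals for quantiles, are calibrated using the limit of the
empirical process. For independent observations this limit is the Brownian
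bridge. For a time series it is usually another Gaussian process, and a
large literature gives conditions for its existence. Billingsley (1968)
proves convergence for $\phi$-mixing sequences with a polynomial rate, and
Shao and Yu (1996) need only a logarithmic rate of $\rho$-mixing. Doukhan,
Massart and Rio (1995) treat summable $\beta$-mixing coefficients, Rio
(2017) treats $\alpha$-mixing coefficients of order $n^{-a}$ with $a>1$,
and Dedecker, Merlev\`ede and Rio (2013) obtain strong approximations.
These results express the covariance of the limit as an infinite series.
However, they do not say which limits can actually occur.

Some things are known about this inverse problem outside the mixing
framework, or for a single sum. For long memory data, Dehling and Taqqu
(1989) obtain limits which are a fixed function multiplied by one random
variable, but the normalisation is no longer $\sqrt{n}$. Burton and Denker
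(1987) and Thouvenot and Weiss (2012) prescribe the limit law of the
partial sums of one function of an ergodic system. For one mixing Gaussian
sequence, the variance of the $n$th partial sum can be made much larger or
much smaller than $n$ (see Ibragimov and Rozanov (1978) and Bradley
(1980)). The empirical process poses two further difficulties. A continuum
of indicator sums has to be controlled at once, with the marginal
distribution held fixed. Moreover, these sums are integer valued, so their
fluctuations cannot be removed by linear filtering. We are not aware of an
earlier description of the possible limits.

In this paper we give a complete description, which is the same for
$\alpha$-, $\beta$-, $\rho$- and $\phi$-mixing time series: every
continuous centred Gaussian process which vanishes at $0$ and $1$ occurs,
and nothing else does. In Section \ref{sec:motivation} we explain why one
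might expect far fewer limits. In Section \ref{sec:signs} we construct sign
sequences whose variance follows a prescribed profile. Here we use the
martingale-coboundary decomposition of Gordin (1969) in reverse, by
choosing the coboundary first and solving for the transition
probabilities. Mixing is obtained from square summable variations, as in
Johansson and \"Oberg (2003), together with a block coupling similar to
that in Johansson, \"Oberg and Pollicott (2012). Sequences which are
$\phi$-mixing and have sublinear variance are connected with the
conjectures of Ibragimov and Iosifescu (see Herrndorf (1983)), and we claim
no priority for the bare existence of such a sequence. In Section
\ref{sec:tree} we place the sign sequences on a binary tree and read them
as in a stack walk (see Holroyd and Propp (2010)). A related balancing of
dyadic intervals is used by Dwivedi, Feldheim, Gurel-Gurevich and Ramdas
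(2019) to thin an independent sample, though their output is not
stationary. The sampling properties of the construction are stated in
Section \ref{sec:sampling}. In Section \ref{sec:limits} we use them to
characterise the limits and the long run covariance kernels, and Section
\ref{sec:examples} contains examples. All proofs are given in the Appendix.

\section{The empirical process and the construction}

\subsection{Motivation}\label{sec:motivation}

Let $\{X_t\}$ be a strictly stationary time series whose marginal
distribution is uniform on $[0,1]$. Any continuous marginal distribution
can be reduced to this case by the probability integral transform. The
empirical process is
\[
\nu_n(x)=\frac{1}{\sqrt n}\sum_{t=1}^n\big(I(X_t\le x)-x\big),
\qquad 0\le x\le 1,
\]
and $\Dcon$ denotes weak convergence in the Skorokhod space $D[0,1]$. We
recall that
\[
\alpha(n)=\sup|P(A\cap B)-P(A)P(B)|,\qquad
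\phi(n)=\sup|P(B|A)-P(B)|,
\]
where the suprema are over $A\in\sigma(X_t;t\le0)$ with $P(A)>0$ and
$B\in\sigma(X_t;t\ge n)$. The time series is $\alpha$-mixing if
$\alpha(n)\to0$ and $\phi$-mixing (or uniformly mixing) if $\phi(n)\to0$.
Both $\beta$-mixing and $\rho$-mixing lie between these two conditions.

\begin{defin}
A Gaussian bridge is a centred Gaussian process $G$ on $[0,1]$, possibly
degenerate, with continuous paths and $G(0)=G(1)=0$. It is called
elementary if it has the law of a finite sum $\sum_k\zeta_kg_k$, where the
$\zeta_k$ are independent standard normal random variables and the $g_k$
are Lipschitz functions with $g_k(0)=g_k(1)=0$.
\end{defin}

Suppose, for the moment, that $\{X_t\}$ is $m$-dependent and has bounded
bivariate densities. The indicator of $(x,y]$ has variance close to $y-x$
when the interval is short, whereas its autocovariances are of order
$(y-x)^2$. Thus the limit satisfies $\var(G(y)-G(x))\sim y-x$, just as the
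Brownian bridge does. It is tempting to believe that mixing always forces
this local behaviour, especially when $\phi(1)$ is small, so that the
entire future is almost independent of the entire past.

The following heuristic suggests otherwise. A feedback of strength $\eta$
which acts on one time scale changes the standard deviation of longer sums
by a factor of about $1-\eta$. The dependence it creates between the past
and the future, measured by relative entropy, is only of order $\eta^2$.
Hence by spreading the feedback over many time scales we may hope to change
the variance by any factor, while creating almost no dependence. We now
turn this into an exact construction.

\subsection{Sign sequences with a given variance profile}\label{sec:signs}

For $n\ge1$ let $j(n)=\lfloor\log_4n\rfloor$. Our aim is a sequence of
signs whose $n$th partial sum has a standard deviation close to
$h_{j(n)}\sqrt n$.

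\begin{defin}
A profile is a sequence $h=(h_j)_{j\ge0}$ of positive numbers with $h_0=1$.
For $j\ge1$ we set
\[
\eta_j=1-\frac{h_j}{h_{j-1}},\qquad
\ell_j=\Big|\log\frac{h_j}{h_{j-1}}\Big|,\qquad
L_j=\sum_{i=1}^j\ell_i .
\]
The height of the profile is $\prod_{j\ge1}\max(1,h_j/h_{j-1})$ and its
cost is
\[
c(h)=\Big(\sum_{j\ge1}j\,\ell_j^2\,e^{4L_j}\Big)^{1/2}.
\]
\end{defin}
If a profile is first nondecreasing and then nonincreasing, its height is
its maximum.

\begin{assumption}\label{assum:A}
For some $H\ge1$ and $0<\delta\le1$, the profile $h$ has height at most $H$
and cost $c(h)\le\delta^3/(3240H^4)$.
\end{assumption}

Given such a profile we define, for $j\ge1$,
\[
K=\frac{30H^2}{\delta},\qquad K_j=Ke^{L_j},\qquad B_j=2^jK_j,\qquad
\lambda_j=4^{-j},\qquad T_j=2j4^j,
\]
and let $\Phi_j$ be the odd function with $\Phi_j'(z)=(1-|z|/B_j)_+$. For
any sequence $(\xi_t)_{t\in\mathbb Z}$ with values in $\{-1,1\}$ we set
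$R_{0,t}=0$ and
\begin{eqnarray*}
W_{j,t}&=&\sum_{s=0}^{T_j-1}(1-\lambda_j)^s\xi_{t-s},\qquad
Z_{j,t}\;=\;W_{j,t}-R_{j-1,t},\\
R_{j,t}&=&R_{j-1,t}+\eta_j\Phi_j(Z_{j,t}).
\end{eqnarray*}
Since $\xi_t$ takes only two values, every function of it is affine.
Therefore we can write
\begin{equation}\label{eq:Y}
Y_{j,t}:=\xi_t-R_{j,t}+R_{j,t-1}=\gamma_{j,t}(\xi_t-\mu_{j,t}),
\end{equation}
where $\gamma_{j,t}$ and $\mu_{j,t}$ are functions of
$\xi_{t-T_j},\ldots,\xi_{t-1}$, with $\gamma_{0,t}=1$ and $\mu_{0,t}=0$. In
Lemma \ref{lemma:det} we show that $\gamma_{j,t}>0$, so this is well
defined, and that $\mu_{j,t}$ converges uniformly to a function $\mu_t$ of
the past with $|\mu_t|\le1/2$. The sign sequence is generated by the rule
\begin{equation}\label{eq:rule}
P(\xi_t=1|\xi_{t-1},\xi_{t-2},\ldots)=\frac{1+\mu_t}{2}.
\end{equation}
The constant profile $h\equiv1$ gives independent fair signs.

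\subsection{The time series}\label{sec:tree}

Fix $0<\varepsilon\le1$ and any sequence $G_1,G_2,\ldots$ of elementary
bridges. We split the positive integers into consecutive nonempty finite
blocks $\mathcal K_1,\mathcal K_2,\ldots$ and choose Lipschitz functions
$g_k$, vanishing at $0$ and $1$, such that $G_r$ has the law of
$\sum_{k\in\mathcal K_r}\zeta_kg_k$. We write $r(k)=r$ when
$k\in\mathcal K_r$. Choose $c_k>0$ so that $c_kg_k$ has Lipschitz constant
at most $1/2$. Then
\[
F_{k,\pm}(x)=x\pm c_kg_k(x)
\]
are continuous, strictly increasing distribution functions on $[0,1]$.

\subsubsection{The profiles}

The nodes of the tree are the finite words $w$ in the letters $+$ and $-$,
and $|w|$ is the length of $w$. We attach to each node a function $a_w$ on
$[0,\infty)$. Let $\psi(s)=\cos(\pi s/2)$ for $|s|\le1$, and $\psi(s)=0$
otherwise.
\begin{itemize}
\item A word with no letter $-$ (including the empty word) is a
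\emph{spine} node. Here $a_w\equiv1$.
\item The word $w_k$, which consists of $k-1$ letters $+$ followed by one
letter $-$, is the $k$th \emph{signal} node. Here
\[
a_{w_k}(s)=\frac{2^{k/2}}{c_k}\,\psi(s-r(k))+\min(1,e^{r(k)-s}).
\]
\item Every other word is a proper extension of a signal node, and is
called a \emph{quiet} node. Here $a_w(s)=\min(1,e^{|w|-s})$.
\end{itemize}
Let $H_w=\max_sa_w(s)$ and $\delta_w=\varepsilon4^{-|w|-1}$, so that
$\sum_w\delta_w\le\varepsilon$. The profiles are obtained by running
through these functions with a common, very slow clock.

\begin{lemma}\label{lemma:clock}
For any integers $n_1,n_2,\ldots$ there exist numbers $0=s_0<s_1<\cdots$
and integers $0=J_0<J_1<\cdots$ such that, for all $j,r\ge1$,
\[
s_j-s_{j-1}\le1/j,\qquad s_{J_r}=r,\qquad 4^{J_r}\ge n_{r+1},
\]
and such that for every node $w$ the profile $(a_w(s_j))_{j\ge0}$ satisfies
Assumption \ref{assum:A} with $H=H_w$ and $\delta=\delta_w$.
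\end{lemma}
We write $s(n)=s_{j(n)}$ for $n\ge1$ and $s(0)=0$. Observe that $s(n)$ is
nondecreasing, tends to infinity and takes every positive integer value.

\subsubsection{Reading the tree}

To each node $w$ we attach a stationary sign sequence
$(\xi^w_i)_{i\in\mathbb Z}$ which satisfies (\ref{eq:rule}) for the profile
$(a_w(s_j))_j$ (see Theorem \ref{thm:signs}). We call it the stack at $w$,
and take different stacks to be independent.

A configuration $\omega$ of stacks defines an infinite path $\pi(\omega)$
from the root: at the node $w$ we append the letter $\xi_1^w$. Let
$\mathcal T\omega$ be obtained by shifting every stack on this path one
place to the left. The map $\mathcal T$ is invertible, because the path can
be recovered from the entries with index zero in $\mathcal T\omega$. The
path at time $t\in\mathbb Z$ is $\pi(\mathcal T^{t-1}\omega)$. In other
words, at each time we walk down the tree, and use up the next unread sign
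at every node that we visit.

Suppose that the path at time $t$ starts with $w_k$ and continues with the
letters $\sigma,e_1,e_2,\ldots$, regarded as $\pm1$. Then we define
\begin{equation}\label{eq:X}
V_t=\sum_{l\ge1}2^{-l}\,\frac{1+e_l}{2},\qquad
X_t=F_{k,\sigma}^{-1}(V_t).
\end{equation}
The spine selects $k$, the signal node decides whether to add or subtract
$c_kg_k$ from the distribution function, and the quiet nodes draw the
observation while suppressing the usual sampling noise.

\section{Sampling properties}\label{sec:sampling}

In this section we state the properties of the sign sequences and of the
time series (\ref{eq:X}). We write $\|Y\|_p=(\Ex|Y|^p)^{1/p}$, and $|f|_\infty$
for the supremum norm of a function on $[0,1]$.

\subsection{Sampling properties of the sign sequence}

For a past $y=(\ldots,y_{-1},y_0)$, let $P_y$ be the law of
$(\xi_t)_{t\ge1}$ generated by (\ref{eq:rule}). We define
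\[
d(n)=\sup_{y,y'}\ \sup_{B\in\sigma(\xi_t;\,t>n)}|P_y(B)-P_{y'}(B)|,
\qquad n\ge0 .
\]

\begin{theorem}\label{thm:signs}
Suppose Assumption \ref{assum:A} holds. Then there exists a strictly
stationary sequence of signs which satisfies (\ref{eq:rule}) and has mean
zero. Writing $S_n=\xi_1+\cdots+\xi_n$, we have
\begin{itemize}
\item[(i)] $d(0)\le\delta$ and $d(n)\downarrow0$;
\item[(ii)] $\|S_n\|_4\le3H\sqrt n$ for all $n$;
\item[(iii)] on an enlarged probability space there is a simple symmetric
random walk $S_n^*$ such that $\|S_n-h_{j(n)}S_n^*\|_2\le\delta\sqrt n$ for
all $n\ge1$;
\item[(iv)] if $h_j\to0$, then $\|S_n\|_2=o(\sqrt n)$.
\end{itemize}
\end{theorem}
Part (iv) does not follow from (iii), since $\delta$ is fixed. It is needed
because a node which is no longer in use must leave no trace in the limit.

\subsection{Sampling properties of the time series}

The first lemma shows that the dependence in the stacks at most adds up.

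\begin{lemma}\label{lemma:mixing}
The time series (\ref{eq:X}) is strictly stationary, has uniform marginals
and is $\phi$-mixing with $\phi(1)\le\varepsilon$.
\end{lemma}

Next we consider the sampling noise. Let $v$ be a quiet node. We run the
above procedure on the subtree with root $v$, and let $V_1^v,V_2^v,\ldots$
be the numbers whose binary digits are given by the successive paths below
$v$. Define
\[
\Delta_v(m)=\sup_{0\le y\le1}\Big|\sum_{i=1}^m\big(I(V_i^v\le y)-y\big)\Big|.
\]

\begin{lemma}\label{lemma:quiet}
There is an absolute constant $C$ such that $\|\Delta_v(m)\|_2\le C\sqrt m$
for all quiet nodes $v$ and all $m$. Moreover, for each $v$ we have
$\|\Delta_v(m)\|_2=o(\sqrt m)$.
\end{lemma}

Thus only the signal nodes matter in the limit. For two random elements of
$D[0,1]$, let $\dist(Y,Y')$ be the infimum of
$(\Ex|Y-Y'|_\infty^2)^{1/2}$ over all couplings. For $s=r+\theta$, where
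$r\ge1$ is an integer and $0\le\theta<1$, let
\[
G_s=\cos(\pi\theta/2)\,G_r+\sin(\pi\theta/2)\,G_{r+1},
\]
with $G_r$ and $G_{r+1}$ independent.

\begin{theorem}\label{thm:track}
Let $G_1,G_2,\ldots$ be elementary bridges and $0<\varepsilon\le1$. The
integers $n_r$ in Lemma \ref{lemma:clock} can be chosen so that the
empirical process of the time series (\ref{eq:X}) satisfies
\[
\dist\big(\nu_n,G_{s(n)}\big)\to0\qquad\textrm{as }n\to\infty .
\]
\end{theorem}
No relation between the bridges $G_r$ is assumed. The empirical process
visits each of them in turn.

\section{Characterising the limits}\label{sec:limits}

We can now solve the inverse problem.

\begin{theorem}\label{thm:main}
Let $G$ be a random element of $D[0,1]$. The following are equivalent.
\begin{itemize}
\item[(a)] There is a strictly stationary $\alpha$-mixing time series with
uniform marginals such that $\nu_n\Dcon G$.
\item[(b)] $G$ is a Gaussian bridge.
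\item[(c)] For every $\varepsilon>0$ there is a strictly stationary
$\phi$-mixing time series with uniform marginals and
$\phi(1)\le\varepsilon$, such that $\dist(\nu_n,G)\to0$.
\end{itemize}
\end{theorem}

The same construction answers the corresponding question for second
moments. We call $\Gamma$ the long run covariance kernel of $\{X_t\}$ if,
for all $x,y\in[0,1]$,
\[
\cov(\nu_n(x),\nu_n(y))=\sum_{|t|<n}\Big(1-\frac{|t|}{n}\Big)
\cov\big(I(X_0\le x),I(X_t\le y)\big)\ \longrightarrow\ \Gamma(x,y).
\]

\begin{theorem}\label{thm:kernel}
Let $\Gamma$ be a real function on $[0,1]^2$. The following are equivalent.
\begin{itemize}
\item[(a)] $\Gamma$ is the long run covariance kernel of some strictly
stationary time series with uniform marginals.
\item[(b)] $\Gamma$ is the pointwise limit of a sequence of continuous,
symmetric, nonnegative definite kernels which vanish on the boundary of
$[0,1]^2$.
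\item[(c)] For every $\varepsilon>0$, $\Gamma$ is the long run covariance
kernel of a strictly stationary $\phi$-mixing time series with uniform
marginals and $\phi(1)\le\varepsilon$, for which the finite dimensional
distributions of $\nu_n$ converge to those of a centred Gaussian process
with covariance $\Gamma$.
\end{itemize}
\end{theorem}
In particular, every continuous covariance kernel which vanishes on the
boundary occurs.

\begin{remark}[Mixing rates]
We make no claim about the rate at which $\phi(n)$ tends to zero, and in
general it must be slow. If $\sum_j\phi(2^j)^{1/2}<\infty$, then the
variance bound in Peligrad (1982) gives $\var(G(y)-G(x))\le C|y-x|$ for any
limit $G$, which excludes the rougher bridges. We do not determine the set
of limits which are compatible with a prescribed rate.
\end{remark}

\section{Examples}\label{sec:examples}

In each example the time series is $\phi$-mixing with
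$\phi(1)\le\varepsilon$. In particular, the law of $(X_1,\ldots,X_N)$ is
within $N\varepsilon$, in total variation, of the law of an independent
uniform sample.

\subsection{Convergent empirical processes}

Taking $G=0$ in Theorem \ref{thm:main} gives $\Ex|\nu_n|_\infty^2\to0$.
Thus the empirical distribution function of a uniformly mixing time series
can converge faster than $n^{-1/2}$, uniformly in $x$. More generally,
taking $G$ to be a multiple of the Brownian bridge shows that the
asymptotic size of the classical Kolmogorov-Smirnov test can be any number
in $[0,1)$.

Next let $G(x)=\zeta g(x)$, where $\zeta$ is standard normal and $g$ is any
continuous function with $g(0)=g(1)=0$. This limit has the form found by
Dehling and Taqqu (1989) under long memory, but here it arises with the
normalisation $\sqrt n$. By the inversion lemma of Vervaat (1972), the
quantile process converges to $-G$. Hence the variance of the limiting
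distribution of the sample quantile at level $x$ is the arbitrary function
$g(x)^2$. We can equally take $G(x)=B(x)-xB(1)$, where $B$ is a fractional
Brownian motion with any Hurst index in $(0,1)$.

\subsection{Divergent empirical processes}

Let $f_k$ be the tent function of height one on $[2^{-k},2^{1-k}]$, and let
\[
\Gamma(x,y)=\sum_{k\ge1}\frac{f_k(x)f_k(y)}{\sqrt{\log(k+1)}}.
\]
This kernel is continuous, so Theorem \ref{thm:kernel} applies. At the
peaks of the tents the limiting Gaussian variables are independent, and
their supremum is infinite by the Borel-Cantelli lemma. Therefore all the
finite dimensional distributions of $\nu_n$ converge, with a continuous
limiting covariance, and yet $|\nu_n|_\infty\to\infty$ in probability.

Finally, the elementary bridges built from polygons with rational vertices
form a countable family, which is dense among the Gaussian bridges with
respect to $\dist$. Let $G_1,G_2,\ldots$ list each member infinitely often.
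Since $s(n)$ takes every positive integer value, Theorem \ref{thm:track}
gives one time series whose empirical process has every Gaussian bridge as
a subsequential limit.

\appendix

\section{Proofs}

We start with the deterministic bounds on which everything else rests.
Under Assumption \ref{assum:A} we define
\[
b_j=K\ell_je^{2L_j},\qquad
b=\Big(\sum_{j\ge1}jb_j^2\Big)^{1/2}=Kc(h)\le\frac{\delta^2}{108H^2}.
\]
Thus $\ell_j\le b_j\le b\le1/108$. This implies $|\eta_j|\le2\ell_j$ and
$1-\eta_j\ge1/2$. We also note that
$(1-\lambda_j)^{T_j}\le e^{-2j}\le\lambda_j$ and $|\Phi_j|\le B_j/2$, and
that $\Phi_j'$ takes values in $[0,1]$ and has Lipschitz constant $1/B_j$.

\begin{lemma}\label{lemma:det}
Suppose Assumption \ref{assum:A} holds. For every sequence of signs, every
$t$ and every $j\ge1$ we have
\begin{eqnarray}
&&|R_{j,t}|\le\sum_{i=1}^jb_i2^i,\label{eq:R}\\
&&\gamma_{j,t}=\prod_{i=1}^j(1-\eta_iq_{i,t}),\qquad
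e^{-L_j}\le\gamma_{j,t}\le H,\label{eq:gamma}\\
&&|\mu_{j,t}-\mu_{j-1,t}|\le6b_j2^{-j},\label{eq:mu}
\end{eqnarray}
where $0\le q_{i,t}\le1$ and $1-q_{i,t}\le(|Z_{i,t}|+2H)/B_i$. Consequently
$\mu_t=\lim_j\mu_{j,t}$ exists, $|\mu_t|\le6b\le1/2$, and for $j\ge0$
\begin{equation}\label{eq:tau}
|\mu_t-\mu_{j,t}|\le\tau_j:=6\sum_{i>j}b_i2^{-i}.
\end{equation}
\end{lemma}
PROOF. Since $|\eta_i\Phi_i|\le\ell_iK_i2^i\le b_i2^i$, we have
(\ref{eq:R}). In particular $|R_{j-1,t}|+1\le2^j$.

We prove the other statements by induction on $j$. Suppose they hold up to
$j-1$, so that $0<\gamma_{j-1,t}\le H$ and $|\mu_{j-1,t}|\le1/2$. We fix
the signs before time $t$ and write $z=Z_{j,t-1}$. From
\[
W_{j,t}=\xi_t+(1-\lambda_j)W_{j,t-1}-(1-\lambda_j)^{T_j}\xi_{t-T_j}
\]
we obtain
\begin{equation}\label{eq:Z}
Z_{j,t}=(1-\lambda_j)z+e+Y_{j-1,t},
\end{equation}
where $e=-\lambda_jR_{j-1,t-1}-(1-\lambda_j)^{T_j}\xi_{t-T_j}$. This term
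does not depend on $\xi_t$, and $|e|\le\lambda_j2^j=2^{-j}$. Furthermore,
\begin{equation}\label{eq:Yrec}
Y_{j,t}=Y_{j-1,t}-\eta_j\big[\Phi_j(Z_{j,t})-\Phi_j(z)\big].
\end{equation}

Let $Z^+$ and $Z^-$ be the values of $Z_{j,t}$ when $\xi_t=1$ and
$\xi_t=-1$. By (\ref{eq:Z}), $Z^+-Z^-=2\gamma_{j-1,t}$. Let $q_{j,t}$ be
the average of $\Phi_j'$ over $[Z^-,Z^+]$. Taking the difference of the two
values of (\ref{eq:Yrec}) gives
$\gamma_{j,t}=\gamma_{j-1,t}(1-\eta_jq_{j,t})$. The interval $[Z^-,Z^+]$
has length at most $2H$ and has $Z_{j,t}$ as an end point, and
$1-\Phi_j'(u)\le|u|/B_j$. This gives the bound for $1-q_{j,t}$. Each factor
$1-\eta_iq_{i,t}$ lies between $1$ and $h_i/h_{i-1}$, which proves
(\ref{eq:gamma}).

To prove (\ref{eq:mu}), let $\Ex'$ denote the average over $\xi_t$ when
$\xi_t$ has mean $\mu_{j-1,t}$. By (\ref{eq:Y}) we have
$\Ex'Y_{j-1,t}=0$, $\Ex'Y_{j-1,t}^2\le H^2$ and
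$\Ex'Y_{j,t}=\gamma_{j,t}(\mu_{j-1,t}-\mu_{j,t})$. Therefore
(\ref{eq:Yrec}) gives
\begin{equation}\label{eq:drift}
\gamma_{j,t}(\mu_{j,t}-\mu_{j-1,t})
=\eta_j\big[\Ex'\Phi_j(Z_{j,t})-\Phi_j(z)\big].
\end{equation}
We bound the bracket in three steps. By (\ref{eq:Z}), Taylor's theorem and
$K_j\ge H$,
\[
\big|\Ex'\Phi_j(Z_{j,t})-\Phi_j((1-\lambda_j)z+e)\big|
\le\frac{H^2}{2B_j}\le\frac12K_j2^{-j}.
\]
Removing $e$ changes $\Phi_j$ by at most $2^{-j}$. Finally,
$\Phi_j((1-\lambda_j)z)-\Phi_j(z)$ vanishes if $(1-\lambda_j)|z|\ge B_j$,
and otherwise its modulus is at most $\lambda_j|z|\le\frac43K_j2^{-j}$.
Altogether the bracket in (\ref{eq:drift}) is bounded by $3K_j2^{-j}$, and
so
\[
|\mu_{j,t}-\mu_{j-1,t}|\le2\ell_j\cdot3K_j2^{-j}\cdot e^{L_j}=6b_j2^{-j}.
\]
Summing over $j$ gives $|\mu_{j,t}|\le6b$, which completes the induction,
and also gives (\ref{eq:tau}). \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:signs}}

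By (\ref{eq:tau}), $\mu_t$ is a continuous function of the past. Thus
(\ref{eq:rule}) defines a Feller chain on the compact space of pasts, which
has an invariant law. This gives a stationary solution. Reversing all the
signs reverses $R_{j,t}$ and $Y_{j,t}$, and hence also $\mu_{j,t}$ and
$\mu_t$. Therefore the average of this solution and its reflection is a
stationary solution with mean zero.

\vspace{3mm}
\noindent{\bf PROOF of (i).} Set $T_0=0$, and let $v_m=2\tau_j$ for
$T_j\le m<T_{j+1}$. If two pasts agree in their last $m$ places, then by
(\ref{eq:tau}) their values of $\mu$ differ by at most $v_m$. The
Cauchy-Schwarz inequality gives
$\tau_j^2\le36\cdot2^{-j}\sum_{i>j}b_i^22^{-i}$. Since
$T_{j+1}=8(j+1)4^j$, we have
\[
\sum_{m\ge0}v_m^2\le4\sum_{j\ge0}T_{j+1}\tau_j^2
\le1152\sum_{i\ge1}b_i^22^{-i}\sum_{j=0}^{i-1}(j+1)2^j\le1152\,b^2 .
\]
The relative entropy between two signs with means $\mu,\mu'\in[-1/2,1/2]$
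is at most $(\mu-\mu')^2/(1-\mu'^2)\le\frac43(\mu-\mu')^2$. Suppose that
$y$ and $y'$ agree in their last $m$ places. The chain rule for relative
entropy and Pinsker's inequality give
\begin{equation}\label{eq:pinsker}
\sup_B|P_y(B)-P_{y'}(B)|\le\epsilon_m:=
\Big(\frac23\sum_{i\ge m}v_i^2\Big)^{1/2},
\end{equation}
first for events which depend on finitely many coordinates, and then for
all events. In particular $d(0)\le\epsilon_0\le28b$, which is smaller than
both $\delta$ and $1$.

To show that $d(n)\to0$, we start from two arbitrary pasts and generate the
two sequences in blocks of length $m$. For each block we use a maximal
coupling of the two conditional laws. Whatever has happened before, the two
blocks are equal with probability at least $1-\epsilon_0$. After the first
pair of equal blocks we couple the two remaining futures maximally, and by
(\ref{eq:pinsker}) they differ with probability at most $\epsilon_m$. Hence
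$d(km)\le\epsilon_0^k+\epsilon_m$ for all $k,m\ge1$. As $d(n)$ is
nonincreasing and $\epsilon_m\to0$, this proves (i). \hfill$\Box$

\vspace{3mm}
\noindent{\bf PROOF of (ii).} Let $D_t=\xi_t-\mu_t$, which is a martingale
difference, and let $j=j(n)$. Summing (\ref{eq:Y}) gives
\[
S_n=M_n+\sum_{t=1}^n\gamma_{j,t}(\mu_t-\mu_{j,t})+R_{j,n}-R_{j,0},
\qquad M_n=\sum_{t=1}^n\gamma_{j,t}D_t .
\]
We have $2^j\le\sqrt n<2^{j+1}$. Thus Lemma \ref{lemma:det} gives the
deterministic bound
\begin{equation}\label{eq:approx}
\frac{|S_n-M_n|}{\sqrt n}\le
12H\sum_{i>j}b_i2^{j-i}+2\sum_{i\le j}b_i2^{i-j}
\le12H\sum_{i\ge1}b_i2^{-|i-j|}.
\end{equation}
The right hand side is at most $36Hb\le H$. It also tends to zero as
$n\to\infty$, because $b_i\to0$.

Given the past, $\gamma_{j,t}D_t$ takes two values which are at most $2H$
apart. The Azuma-Hoeffding inequality gives
$P(|M_n|>u)\le2\exp(-u^2/(2nH^2))$, and hence $\Ex M_n^4\le16H^4n^2$.
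Together with (\ref{eq:approx}) this proves (ii). \hfill$\Box$

\vspace{3mm}
\noindent{\bf PROOF of (iii) and (iv).} We first show that $\gamma_{j,t}$
is close to $h_j$. Let $N$ be a random integer in $\{1,\ldots,T_j\}$ with
$P(N>s)=(1-\lambda_j)^s$ for $0\le s<T_j$, so that $\Ex N\le4^j$. Then
\[
W_{j,t}=\sum_{m=1}^{T_j}P(N=m)\,(\xi_t+\cdots+\xi_{t-m+1}),
\]
and (ii) gives $\|W_{j,t}\|_2\le3H\,\Ex\sqrt N\le3H2^j$. By Lemma
\ref{lemma:det},
\[
\|1-q_{j,t}\|_2\le\frac{3H2^j+2^j+2H}{2^jK_j}\le\frac{5H}{K_j}.
\]
Let $Q_t=\sum_{i\ge1}\ell_i(1-q_{i,t})$. Since
$\sum_i\ell_ie^{-L_i}\le\int_0^\infty e^{-u}du=1$, we obtain
$\|Q_t\|_2\le5H/K$. We now compare (\ref{eq:gamma}) with
$h_j=\prod_{i\le j}(1-\eta_i)$. Replacing one factor at a time, and noting
that the product of the remaining factors never exceeds $H$, gives the
first of the bounds
\begin{equation}\label{eq:close}
|\gamma_{j,t}-h_j|\le2HQ_t,\qquad
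\frac{\gamma_{j,t}}{h_j}
=\prod_{i=1}^j\Big(1+\frac{\eta_i(1-q_{i,t})}{1-\eta_i}\Big)\le e^{4Q_t}.
\end{equation}
The second follows from $|\eta_i|/(1-\eta_i)\le4\ell_i$.

If $h_j\to0$, the second bound shows that $\gamma_{j,t}\to0$ almost surely.
As $\gamma_{j,t}\le H$, it also tends to zero in mean square. Since
$\|M_n\|_2\le\sqrt n\,\|\gamma_{j(n),1}\|_2$, part (iv) follows from
(\ref{eq:approx}).

To prove (iii), let $U_1,U_2,\ldots$ be independent and uniform on
$(-1,1)$, and independent of $(\xi_t)_{t\le0}$. For $t\ge1$ we generate
$\xi_t=\sign(U_t+\mu_t)$, and set $\xi_t^*=\sign(U_t)$ and
$S_n^*=\sum_{t=1}^n\xi_t^*$. Then $D_t-\xi_t^*$ is a martingale difference.
Its conditional variance is at most the conditional mean of
$(\xi_t-\xi_t^*)^2$, which is $2|\mu_t|\le12b$. By (\ref{eq:approx}) and
(\ref{eq:close}),
\[
\frac{\|S_n-h_{j(n)}S_n^*\|_2}{\sqrt n}
\le36Hb+\frac{10H^2}{K}+H\sqrt{12b}.
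\]
Each of the three terms is at most $\delta/3$, which gives (iii).
\hfill$\Box$

\subsection{Proofs of Lemmas \ref{lemma:clock}, \ref{lemma:mixing} and
\ref{lemma:quiet}}

{\bf PROOF of Lemma \ref{lemma:clock}.} Each $a_w$ is positive and locally
Lipschitz, equals $1$ at zero, and is first nondecreasing and then
nonincreasing. Thus for any clock the corresponding profile has height at
most $H_w$. It remains to control the cost. Let
$\kappa_w=\delta_w^3/(3240H_w^4)$, and let $C_{w,r}$ be a Lipschitz
constant of $\log a_w$ on $[0,r]$.

Suppose $J_{r-1}$ has been chosen. For $J_{r-1}<j\le J_r$ we set
\[
s_j-s_{j-1}=\frac{1}{j\Lambda_r},\qquad
\Lambda_r=\sum_{J_{r-1}<i\le J_r}\frac1i,
\]
so that $s_{J_r}=r$. For these $j$ the profile at $w$ satisfies
$\ell_j\le C_{w,r}/(j\Lambda_r)$ and $L_j\le rC_{w,r}$. Their contribution
to the squared cost is therefore at most
$C_{w,r}^2\exp(4rC_{w,r})/\Lambda_r$. It is zero if $a_w$ is constant on
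$[r-1,r]$, and this is the case for all but finitely many $w$. Since the
harmonic series diverges, we can choose $J_r$ so large that
$\Lambda_r\ge1$, that $4^{J_r}\ge n_{r+1}$, and that the contribution is at
most $2^{-r}\kappa_w^2$ for every $w$. Summing over $r$ gives the result.
\hfill$\Box$

\vspace{3mm}
In the remaining proofs $S_m^w=\xi_1^w+\cdots+\xi_m^w$, and $N_w(n)$ is the
number of times in $\{1,\ldots,n\}$ at which the path visits $w$. These
counts satisfy
\begin{equation}\label{eq:counts}
N_{w\pm}(n)=\frac12\Big(N_w(n)\pm S^w_{N_w(n)}\Big).
\end{equation}
Hence $N_w(n)$ depends only on the stacks at the proper prefixes of $w$. In
particular, it is independent of the stacks at $w$ and below $w$.

\vspace{3mm}
\noindent{\bf PROOF of Lemma \ref{lemma:mixing}.} The action of
$\mathcal T$ on the stacks of depth less than $l$ depends only on those
stacks. Given these, $\mathcal T$ shifts one known stack of depth $l$, and
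this preserves the product law of the stacks of depth $l$. By induction on
$l$, the map $\mathcal T$ is measure preserving. Thus $\{X_t\}$ is strictly
stationary. The letters of one path are read from different stacks, so they
are independent fair signs. Hence the path almost surely passes through a
signal node, and
\[
P(X_t\le x)=\sum_{k\ge1}2^{-k}\,\frac{F_{k,+}(x)+F_{k,-}(x)}{2}=x .
\]

Let $\mathcal P$ be the $\sigma$-algebra generated by all the entries
$\xi_i^w$ with $i\le0$. Then $(X_t)_{t\le0}$ is $\mathcal P$-measurable.
Moreover, $(X_t)_{t>n}$ is a function, which does not depend on $n$, of the
unread parts
\[
\Xi^w=\big(\xi^w_{N_w(n)+i}\big)_{i\ge1}.
\]
List the nodes in order of increasing depth. We condition on $\mathcal P$
and on the entire stacks which precede $w$ in the list. Then $N_w(n)$ and
all the preceding unread parts are known. The conditional law of $\Xi^w$ is
within $d_w(N_w(n))$, in total variation, of the stationary law of
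$(\xi_i^w)_{i\ge1}$, where $d_w$ is the coefficient in Theorem
\ref{thm:signs}(i). We replace these conditional laws by the stationary
ones, one node at a time, and let the number of nodes tend to infinity.
This shows that, given $\mathcal P$, the joint law of $(\Xi^w)_w$ is within
\[
\sum_w\Ex\big[d_w(N_w(n))\,\big|\,\mathcal P\big]
\]
of the product of the stationary laws.

Every sign takes each value with conditional probability at least $1/4$. By
induction on $|w|$, the conditional law of $N_w(n)$ given $\mathcal P$
therefore stochastically dominates the law of a binomial random variable
$N_w'(n)$ with parameters $n$ and $4^{-|w|}$. As $d_w$ is nonincreasing,
\[
\phi(n+1)\le\sum_w\Ex\,d_w(N_w'(n)),\qquad n\ge0 .
\]
Each term is at most $\delta_w$ and tends to zero as $n\to\infty$. Hence
$\phi(1)\le\varepsilon$ and $\phi(n)\to0$. \hfill$\Box$

\vspace{3mm}
\noindent{\bf PROOF of Lemma \ref{lemma:quiet}.} Let $m\ge1$. We label the
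nodes of the subtree by words $u$ relative to $v$. Let $N_u$ be the number
of visits to $u$ among the first $m$ paths, let $\Sigma_u$ be the sum of
the $N_u$ signs read there, and let $A_l=\max_{|u|=l}|\Sigma_u|$. Choose
$p$ such that $2^p\le m<2^{p+1}$.

Let $y$ be a multiple of $2^{-p}$, and let $f(u)$ be the proportion of the
dyadic interval with digits $u$ which lies in $[0,y]$. The sum
$\sum_{|u|=l}N_uf(u)$ equals $my$ when $l=0$, and almost surely equals
$\sum_{i\le m}I(V_i^v\le y)$ when $l=p$. By (\ref{eq:counts}), its
increment from $l$ to $l+1$ is
\[
\frac12\sum_{|u|=l}\Sigma_u\big(f(u+)-f(u-)\big),
\]
and at most one term of this sum is nonzero. Passing from the grid to all
$y$ by monotonicity costs at most $m2^{-p}\le2$. Therefore
\begin{equation}\label{eq:Delta}
\Delta_v(m)\le2+\sum_{l=0}^{p-1}A_l .
\end{equation}

All the nodes of the subtree are quiet, so Theorem \ref{thm:signs} applies
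with $H=1$ and $h_j\to0$. Conditioning on $N_u$ gives
$\Ex\Sigma_u^2\le9\Ex N_u$ and $\Ex\Sigma_u^4\le81\Ex N_u^2$. Let
$E_l=\sum_{|u|=l}\Ex N_u^2$. Since
$N_{u+}^2+N_{u-}^2=(N_u^2+\Sigma_u^2)/2$, we have $E_{l+1}\le(E_l+9m)/2$.
Thus for $l\le p$,
\[
E_l\le m^22^{-l}+9m\le10m^22^{-l},\qquad
\|A_l\|_2\le(81E_l)^{1/4}\le6\sqrt m\,2^{-l/4}.
\]
Substituting this into (\ref{eq:Delta}) gives the first assertion. For a
fixed $l$ there are finitely many nodes, and $N_u\le m$, so Theorem
\ref{thm:signs}(iv) gives $\|A_l\|_2=o(\sqrt m)$. The second assertion
follows by dominated convergence in (\ref{eq:Delta}). \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:track}}

We write $N_k=N_{w_k}(n)$ and $\psi_k(s)=\psi(s-r(k))$. The spine stacks
consist of independent fair signs. Thus $(N_k)_k$ is multinomial with $n$
trials and probabilities $2^{-k}$. Let $S^{*k}$ be the random walk which
Theorem \ref{thm:signs}(iii) attaches to the stack at $w_k$. We take these
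pairs to be independent of each other and of all other stacks, and define
\[
\zeta_{k,n}=(2^k/n)^{1/2}\,S^{*k}_{N_k}.
\]
The joint law of $(N_k,\zeta_{k,n})_k$ does not depend on the clock. This
allows us to choose the integers $n_r$ before the clock.

\vspace{3mm}
\noindent{\it The choice of $n_r$.} Let $k_r=\max\mathcal K_r$. The vector
$(\zeta_{k,n})_{k\le k_r}$ has the law of a normalised sum of $n$
independent, identically distributed vectors with mean zero and identity
covariance. By the central limit theorem and the equality of second
moments, its quadratic Wasserstein distance $\omega_{r,n}$ from the
standard normal vector $(\zeta_k)_{k\le k_r}$ tends to zero as
$n\to\infty$.

Suppose $j(n)>k$. On the event $N_k\ge n2^{-k-1}$ we have
$j(n)-j(N_k)\le k+1$. Hence, for any clock with $s_j-s_{j-1}\le1/j$, on
this event
\[
0\le s(n)-s(N_k)\le\frac{k+1}{j(n)-k}.
\]
On the complement of this event, $\Ex(\zeta_{k,n}^2|N_k)\le1$. Since $\psi$
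takes values in $[0,1]$ and has Lipschitz constant less than $2$, we obtain
\[
\big\|[\psi_k(s(N_k))-\psi_k(s(n))]\zeta_{k,n}\big\|_2\le e_{k,n}:=
\frac{2(k+1)}{j(n)-k}+P(N_k<n2^{-k-1})^{1/2}.
\]
The bound $e_{k,n}$ does not depend on the clock and tends to zero as
$n\to\infty$. We choose $n_r$ such that, for all $n\ge n_r$, we have
$j(n)>k_r$ and
\begin{equation}\label{eq:nr}
\sum_{k\le k_r}|g_k|_\infty(e_{k,n}+\omega_{r,n})\le\frac1r .
\end{equation}
We now fix a clock as in Lemma \ref{lemma:clock}.

\vspace{3mm}
\noindent{\it The quiet nodes.} If the path at time $t$ starts with
$w_k\sigma$, then
\[
I(X_t\le x)-x=\big[I(V_t\le F_{k,\sigma}(x))-F_{k,\sigma}(x)\big]
+\sigma c_kg_k(x).
\]
Summing over $t$ gives
\begin{equation}\label{eq:split}
\Big|\nu_n-\frac1{\sqrt n}\sum_{k\ge1}c_kS^{w_k}_{N_k}\,g_k\Big|_\infty
\le\frac1{\sqrt n}\sum_{k\ge1}\sum_{\sigma=\pm}
\Delta_{w_k\sigma}\big(N_{w_k\sigma}(n)\big).
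\end{equation}
The count $N_{w_k\sigma}(n)$ is at most $n$, has mean $n2^{-k-1}$ and is
independent of the subtree with root $w_k\sigma$. By Lemma
\ref{lemma:quiet}, the $\|\cdot\|_2$-norm of the term with index
$(k,\sigma)$, divided by $\sqrt n$, is at most $C2^{-k/2}$ and tends to
zero. By dominated convergence, the right hand side of (\ref{eq:split})
tends to zero in mean square.

\vspace{3mm}
\noindent{\it The signal nodes.} By Theorem \ref{thm:signs}(iii) and the
definition of $a_{w_k}$,
\[
\Big\|S_m^{w_k}-\frac{2^{k/2}}{c_k}\psi_k(s(m))S_m^{*k}\Big\|_2\le2\sqrt m .
\]
For a fixed $k$ the left hand side is $o(\sqrt m)$. Indeed,
$\psi_k(s(m))=0$ for all large $m$, and Theorem \ref{thm:signs}(iv) applies
because the profile tends to zero. We have $c_k|g_k|_\infty\le1$, and $N_k$
is independent of the stack at $w_k$ and of $S^{*k}$. The same dominated
convergence argument, with the bound $2\cdot2^{-k/2}$ for the $k$th term,
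together with (\ref{eq:split}), now gives
\[
\Ex|\nu_n-\widetilde\nu_n|_\infty^2\to0,\qquad\textrm{where}\qquad
\widetilde\nu_n=\sum_{k\ge1}\psi_k(s(N_k))\,\zeta_{k,n}\,g_k .
\]

Let $n$ be so large that $r=\lfloor s(n)\rfloor\ge1$. Then
$n\ge4^{J_r}\ge n_{r+1}$. If $k>k_{r+1}$, then
$s(N_k)\le s(n)<r(k)-1$, so the $k$th term of $\widetilde\nu_n$ vanishes.
Therefore (\ref{eq:nr}) gives
\[
\dist\Big(\widetilde\nu_n,\sum_{k\le k_{r+1}}\psi_k(s(n))\zeta_kg_k\Big)
\le\frac1{r+1}.
\]
Write $s(n)=r+\theta$. Then $\psi_k(s(n))$ equals $\cos(\pi\theta/2)$ for
$k\in\mathcal K_r$, equals $\sin(\pi\theta/2)$ for $k\in\mathcal K_{r+1}$,
and is zero otherwise. Thus the last sum has the law of $G_{s(n)}$. Since
$r\to\infty$, the theorem follows. \hfill$\Box$

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:kernel}}

{\bf PROOF of Theorem \ref{thm:main}.} Since $\alpha(n)\le\phi(n)$, and
convergence in $\dist$ implies weak convergence, (c) implies (a).

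Suppose (b) holds. Let $\Pi_r$ denote linear interpolation on the grid
$\{0,1/r,\ldots,1\}$. Then $G_r=\Pi_rG$ is an elementary bridge. By the
continuity of $G$, Fernique's theorem and dominated convergence,
$\Ex|\Pi_rG-G|_\infty^2\to0$. Let $G'$ and $G''$ be independent copies of
$G$. Then $G_{r+\theta}$ has the law of
\[
\cos(\pi\theta/2)\,\Pi_rG'+\sin(\pi\theta/2)\,\Pi_{r+1}G'',
\]
whereas $\cos(\pi\theta/2)G'+\sin(\pi\theta/2)G''$ has the law of $G$.
Hence $\dist(G_s,G)\to0$ as $s\to\infty$. Now (c) follows from Lemma
\ref{lemma:mixing} and Theorem \ref{thm:track}.

Suppose (a) holds. We use the classical blocking argument (see Ibragimov
and Linnik (1971), Chapter 18). The finite dimensional distributions of
$\nu_n$ converge to those of $G$ at all points of a set $\mathcal C$, which
contains $0$ and $1$ and has a countable complement (see Billingsley
(1968), Section 15). In particular $G(0)=G(1)=0$. Fix finitely many points
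$x_i\in\mathcal C$ and real numbers $u_i$. Let
$Y_t=\sum_iu_i(I(X_t\le x_i)-x_i)$, and let $\chi$ be the characteristic
function of $\sum_iu_iG(x_i)$.

For a fixed $k$, we split $n^{-1/2}\sum_{t=1}^{kn}Y_t$ into $k$ blocks of
length $n$ and delete the last $\lfloor n^{1/4}\rfloor$ terms of each
block. As $Y_t$ is bounded, this changes the sum by $O(n^{-1/4})$. By the
covariance inequality for bounded $\alpha$-mixing variables, the joint
characteristic function of the shortened blocks differs from the product of
the individual ones by at most $16k\alpha(\lfloor n^{1/4}\rfloor)$. Letting
$n\to\infty$ gives $\chi(\sqrt k\,u)=\chi(u)^k$ for all $k$ and $u$. Thus
$\chi$ is strictly stable with index two, which means that it is the
characteristic function of a centred, possibly degenerate, normal law. By
right continuity, $G$ is a centred Gaussian process on all of $[0,1]$.

It remains to show that $G$ is continuous. The paths of $\nu_n$ have no
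downward jumps, and such paths form a closed subset of $D[0,1]$. Thus $G$
has no downward jumps. Since $G$ and $-G$ have the same law, $G$ has no
upward jumps either. This proves (b). \hfill$\Box$

\vspace{3mm}
\noindent{\bf PROOF of Theorem \ref{thm:kernel}.} It is clear that (c)
implies (a). For each $n$, the process $\nu_n$ is mean square continuous
and vanishes at $0$ and $1$. Its covariance is therefore a kernel of the
type in (b), and so (a) implies (b).

Suppose (b) holds, with the kernels $\Gamma_r$. The bilinear interpolation
of $\Gamma_r$ on a sufficiently fine square grid is uniformly within $1/r$
of $\Gamma_r$. It is the covariance of the polygon through a centred
Gaussian vector, which is an elementary bridge $G_r$. The covariance of
$G_s$ is a convex combination of the covariances of $G_{\lfloor s\rfloor}$
and $G_{\lfloor s\rfloor+1}$, so it converges pointwise to $\Gamma$. By
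Theorem \ref{thm:track}, $\dist(\nu_n,G_{s(n)})\to0$. This gives the
convergence of both the covariances and the finite dimensional
distributions of $\nu_n$. Together with Lemma \ref{lemma:mixing}, it proves
(c). \hfill$\Box$

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}
\setlength{\itemsep}{0pt}}
\item Billingsley, P. (1968). {\it Convergence of Probability Measures}.
Wiley, New York.
\item Bradley, R. C. (1980). A remark on the central limit question for
dependent random variables. {\it J. Appl. Probab.}, 17, 94--101.
\item Burton, R., \& Denker, M. (1987). On the central limit theorem for
dynamical systems. {\it Trans. Amer. Math. Soc.}, 302, 715--726.
\item Dedecker, J., Merlev\`ede, F., \& Rio, E. (2013). Strong
approximation results for the empirical process of stationary sequences.
{\it Ann. Probab.}, 41, 3658--3696.
\item Dehling, H., \& Taqqu, M. S. (1989). The empirical process of some
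long-range dependent sequences with an application to $U$-statistics.
{\it Ann. Statist.}, 17, 1767--1783.
\item Doukhan, P., Massart, P., \& Rio, E. (1995). Invariance principles
for absolutely regular empirical processes. {\it Ann. Inst. H. Poincar\'e
Probab. Statist.}, 31, 393--427.
\item Dwivedi, R., Feldheim, O. N., Gurel-Gurevich, O., \& Ramdas, A.
(2019). The power of online thinning in reducing discrepancy. {\it Probab.
Theory Related Fields}, 174, 103--131.
\item Gordin, M. I. (1969). The central limit theorem for stationary
processes. {\it Soviet Math. Dokl.}, 10, 1174--1176.
\item Herrndorf, N. (1983). The invariance principle for $\varphi$-mixing
sequences. {\it Z. Wahrsch. Verw. Gebiete}, 63, 97--108.
\item Holroyd, A. E., \& Propp, J. (2010). Rotor walks and Markov chains.
{\it Contemp. Math.}, 520, 105--126.
\item Ibragimov, I. A., \& Linnik, Yu. V. (1971). {\it Independent and
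Stationary Sequences of Random Variables}. Wolters-Noordhoff, Groningen.
\item Ibragimov, I. A., \& Rozanov, Yu. A. (1978). {\it Gaussian Random
Processes}. Springer, New York.
\item Johansson, A., \& \"Oberg, A. (2003). Square summability of
variations of $g$-functions and uniqueness of $g$-measures. {\it Math. Res.
Lett.}, 10, 587--601.
\item Johansson, A., \"Oberg, A., \& Pollicott, M. (2012). Unique Bernoulli
$g$-measures. {\it J. Eur. Math. Soc.}, 14, 1599--1615.
\item Peligrad, M. (1982). Invariance principles for mixing sequences of
random variables. {\it Ann. Probab.}, 10, 968--981.
\item Rio, E. (2017). {\it Asymptotic Theory of Weakly Dependent Random
Processes}. Springer, Berlin.
\item Shao, Q.-M., \& Yu, H. (1996). Weak convergence for weighted
empirical processes of dependent sequences. {\it Ann. Probab.}, 24,
2098--2127.
\item Thouvenot, J.-P., \& Weiss, B. (2012). Limit laws for ergodic
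processes. {\it Stoch. Dyn.}, 12, 1150012.
\item Vervaat, W. (1972). Functional central limit theorems for processes
with positive drift and their inverses. {\it Z. Wahrsch. Verw. Gebiete},
23, 245--253.
\end{list}

\end{document}
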